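\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\def\N{\mathbb N}
\def\Zd{{\mathbb Z}^d}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\vfi{\varphi}
\def\LL{\mathcal L}
\def\SS{\mathcal S}
\def\II{\mathcal I}
\def\MM{\mathcal M}
\def\EE{\mathcal E}
\def\A{\mathbf A}
\def\la{\langle}
\def\ra{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Mass migration processes without attractiveness]{Invariant measures and convergence for mass migration processes without attractiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fajfrov\'a, Gobron and Saada found the condition under which a mass migration process on $\N^{\Zd}$ leaves a homogeneous product measure invariant. We prove that, for irreducible rates, the same condition determines \emph{all} translation invariant and invariant measures of finite density: they are mixtures of exponential tilts of that product measure. This holds for every single-jump model, and for multiple jumps under a mild regularity assumption on the marginal. Without that assumption we give an exact criterion. No attractiveness, reversibility, finite range or entropy bound is needed. For symmetric jumps, and a class of rates containing the standard condensing models, we then prove that every ergodic initial law with density $\rho$ and finite variance converges to the product measure of density $\min(\rho,\rho_c)$.
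\end{abstract}
\maketitle

\section{Introduction}

Once a conservative particle system is known to have a family of product invariant measures, two questions follow. Are there other homogeneous equilibria? Which equilibrium does the system approach? We study both for the \emph{mass migration process} (MMP) of Fajfrov\'a, Gobron and Saada \cite{FGS}, in which $k$ particles move together from a site $x$ holding $\a$ particles to a site $y$ holding $\b$ particles at rate $p(x,y)g^k_{\a,\b}$. The main result of \cite{FGS}, its Theorem 3.1, decides whether a given homogeneous product measure is invariant. It gives no information on other measures. These are treated in \cite[Section 5.1]{FGS} only for attractive dynamics of zero range or target type, and attractiveness is incompatible with a finite critical density \cite{RCG}.

\medskip

Other criteria for the invariance of product or Markov measures are given in \cite{Kr,FM,AS}, and extremality of product measures is studied in \cite{Se,Kr}. Complete descriptions of the homogeneous equilibria come from three methods. Coupling \cite{An,Co,GS} requires attractiveness, and duality \cite{KR} requires special rates. The entropy method of Holley \cite{Ho} requires neither. It is usually applied to a finite single-site space \cite{Ge,JK}, or to measures assumed to have finite specific relative entropy \cite{GPV,FFL}. For condensing zero range processes it gives the one-block estimate of \cite{St}. It shows that limit points are mixtures of equilibria, without telling which mixture occurs.

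\medskip

Our first result, Theorem \ref{th:main}, strengthens the conclusion of \cite[Theorem 3.1]{FGS} from the invariance of one family to the classification of all translation invariant and invariant measures. It keeps the growth and first moment assumptions of that theorem, and needs no moment when the mass flux out of a site is bounded. The jump kernel may have any drift and any range, and the invariant measure may a priori have infinite relative entropy. The proof follows Holley's scheme, but differentiates the entropy of a noisy copy of the configuration. The commutator of the noise with the generator is small, in the spirit of \cite{DL}.

Our second result, Theorem \ref{th:conv}, identifies the limit for symmetric dynamics, including condensing and non-gradient ones. In particular, an ergodic initial law of supercritical density and finite variance converges to the critical product measure. To our knowledge this is new even for the nearest neighbour zero range process with rates $1+b/n$.

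\medskip

Section \ref{s:model} fixes the setting. The classification is stated in Section \ref{s:inv} and proved in Section \ref{s:proofs3}. The convergence theorem is stated in Section \ref{s:cond} and proved in Section \ref{s:proofs5}. Section \ref{s:ex} applies both to three families of models.

\section{The model}\label{s:model}

\subsection{Description}
Configurations are elements $\eta=(\eta_x)$ of $\N^{\Zd}$, where $\N=\{0,1,\dots\}$, and $1_x$ denotes a single particle at $x$. Let $p$ be a probability on $\Zd\setminus\{0\}$ whose support generates the group $\Zd$, and put $p(x,y)=p(y-x)$. The rates $g^k_{\a,\b}\ge0$ vanish unless $1\le k\le\a$. We assume throughout that, for some $C$ and some $\g\in[0,1]$,
\begin{equation}\label{growth}
j(\a,\b):=\sum_k k\,g^k_{\a,\b}\le C\,W(\a,\b),\qquad W(\a,\b):=(1+\a+\b)^\g .
\end{equation}
The case $\g=1$ is the assumption of \cite[Theorem 3.1]{FGS}. We also assume throughout that the rates are \emph{irreducible}: for each $n$, the set $\{(\a,\b):\a+\b=n\}$ is connected by the undirected edges $\{(\a,\b),(\a-k,\b+k)\}$ with $g^k_{\a,\b}>0$. This excludes further conservation laws, and holds if $g^1_{\a,\b}>0$ whenever $\a\ge1$.

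With $S^k_{x,y}\eta=\eta-k1_x+k1_y$, the generator is
\[
\LL=\sum_{x,y}p(x,y)\LL_{x,y},\qquad
\LL_{x,y}f(\eta)=\sum_k g^k_{\eta_x,\eta_y}\bigl(f(S^k_{x,y}\eta)-f(\eta)\bigr).
\]
A cylinder function is \emph{$\ell$-Lipschitz} if changing one coordinate by one unit changes its value by at most $\ell$. In that case
\begin{equation}\label{Lbound}
|\LL_{x,y}f(\eta)|\le 2C\ell\,W(\eta_x,\eta_y).
\end{equation}

We write $\nu(f)=\int f\,d\nu$, and $\nu_\Lambda$ for the marginal of $\nu$ on $\Lambda$. Let $\SS_\g$ be the set of translation invariant probability measures with $\nu((1+\eta_0)^\g)<\infty$. Thus $\SS_1$ consists of those of finite density, and $\SS_0$ of all of them. A measure $\nu\in\SS_\g$ is \emph{invariant}, written $\nu\in\II$, if
\begin{equation}\label{inv}
\nu(\LL f)=0\quad\text{for all bounded cylinder functions }f.
\end{equation}
An \emph{evolution} is a weakly continuous family $(\nu_t)_{t\ge0}$ in $\SS_1$, with locally bounded density, such that for the same functions
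\begin{equation}\label{forward}
\nu_t(f)=\nu_0(f)+\int_0^t\nu_s(\LL f)\,ds .
\end{equation}
When discussing evolutions we take $\g=1$.

If $\sum_k k|g^k_{\a,\b}-g^k_{\a',\b'}|\le C(|\a-\a'|+|\b-\b'|)$, a semigroup $S(t)$ is constructed in \cite[Theorem 2.2 and Section 8]{FGS}. For $\nu\in\SS_1$ the family $\nu S(t)$ is then an evolution, and \eqref{inv} is equivalent to $\nu S(t)=\nu$ for all $t$ \cite[Proposition 2.3]{FGS}. Our theorems use only \eqref{inv} and \eqref{forward}, so they do not depend on a particular construction.

By truncation, \eqref{Lbound} and dominated convergence, \eqref{inv} and \eqref{forward} extend to Lipschitz cylinder functions. For functions $\chi$ on $\N^2$ and $V$ on $\N$, set
\[
\la\chi\ra_\nu=\sum_y p(y)\,\nu\bigl(\chi(\eta_0,\eta_y)\bigr),\qquad
\Delta^kV(\a,\b)=V(\a-k)+V(\b+k)-V(\a)-V(\b).
\]
If $V$ is Lipschitz and $\nu\in\SS_\g$, translation invariance gives
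\begin{equation}\label{onesite}
\nu\bigl(\LL[V(\eta_0)]\bigr)=\Bigl\la\sum_k g^k\Delta^kV\Bigr\ra_\nu .
\end{equation}
In particular the density $\nu_t(\eta_0)$ of an evolution is constant.

\subsection{Product measures}
Fix a probability $\mu$ on $\N$ with $\mu(n)>0$ for all $n$, and let $\bar\mu=\mu^{\otimes\Zd}$. Put
\[
U=-\log\mu,\qquad r(0)=0,\qquad r(n)=\frac{\mu(n-1)}{\mu(n)}\quad(n\ge1).
\]
For $\vfi\ge0$ with $Z_\vfi=\sum_n\vfi^n\mu(n)<\infty$, let $\mu_\vfi(n)=\vfi^n\mu(n)/Z_\vfi$. Its mean $R(\vfi)$ is strictly increasing in $\vfi$. Let $\vfi_c\ge1$ be the radius of convergence of $Z$, and $\rho_c=\lim_{\vfi\uparrow\vfi_c}R(\vfi)$. If $\rho_c<\infty$, then $Z_{\vfi_c}<\infty$ and $R(\vfi_c)=\rho_c$. We denote by $\MM$ the set of mixtures $\int\bar\mu_\vfi\,\vartheta(d\vfi)$, where $\vartheta$ is a probability on $\{\vfi:Z_\vfi<\infty\}$.

Following \cite{FGS}, let $\A=\A^{\rm in}-\A^{\rm out}$, where
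\[
\A^{\rm in}(\a,\b)=\sum_{k\le\b}g^k_{\a+k,\b-k}\frac{\mu(\a+k)\mu(\b-k)}{\mu(\a)\mu(\b)},
\qquad \A^{\rm out}(\a,\b)=\sum_k g^k_{\a,\b}.
\]
The condition of \cite[Theorem 3.1]{FGS} is that, for all $\a,\b$,
\begin{equation}\label{B}
\begin{cases}
\A(\a,\b)=-\A(\b,\a)&\text{if $p$ is symmetric},\\
\A(\a,\b)=\psi(\b)-\psi(\a)\ \text{ for a fixed function }\psi&\text{otherwise}.
\end{cases}
\end{equation}
The function $\A$ is unchanged when $\mu$ is replaced by $\mu_\vfi$ with $\vfi>0$.

\section{Invariant measures}\label{s:inv}

\subsection{Necessary and sufficient conditions}
We call the model \emph{regular} if it is single-jump, that is $g^k=0$ for $k\ge2$, or if
\begin{equation}\label{almost}
\sup_{1\le m\le n}\frac{r(m)}{r(n)}<\infty .
\end{equation}
Condition \eqref{almost} holds when $r$ is eventually nondecreasing. It also holds when $\log r(n)$, $n\ge1$, is bounded, and so whenever $r$ has a finite limit. To treat the remaining models we introduce
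\[
\mathbf e=\sum_k g^k\Delta^kU,\qquad \EE(\nu)=\la\mathbf e\ra_\nu,\qquad
\mathbf V(\a,\b)=\sum_{k\le\a} g^k_{\a,\b}\sum_{i=1}^k\log^+\frac{r(\b+i)}{r(\a-k+i)} .
\]
Thus $\EE(\nu)$ is the mean rate of change of the energy $U$ per site. Under \eqref{B} it is well defined in $[-\infty,\infty)$ for every $\nu\in\SS_\g$, even if $\nu(U(\eta_0))=\infty$; see Lemma \ref{lem:bounds}(b).

\begin{theorem}\label{th:main}
Consider an MMP with irreducible rates satisfying \eqref{growth}, and let $\bar\mu\in\SS_\g$.

\smallskip\noindent
{\rm(a)} If the model is regular, the following are equivalent:
\begin{itemize}
\item[(i)] condition \eqref{B} holds;
\item[(ii)] $\bar\mu$ is invariant;
\item[(iii)] $\II\cap\SS_\g=\MM\cap\SS_\g$.
\end{itemize}

\noindent
{\rm(b)} Without regularity, {\rm(i)} and {\rm(ii)} remain equivalent, and they imply
\[
\{\nu\in\II\cap\SS_\g:\ \EE(\nu)=0\}=\MM\cap\SS_\g .
\]
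This set contains every $\nu\in\II\cap\SS_\g$ with $\la\mathbf V\ra_\nu<\infty$.
\end{theorem}

For $\g=1$, the equivalence of (i) and (ii) is \cite[Theorem 3.1]{FGS} for positive $\mu$. The other assertions are our contribution. The following consequence is immediate.

\begin{corollary}\label{cor}
For a regular model satisfying \eqref{B}, the extreme points of $\II\cap\SS_\g$ are the measures $\bar\mu_\vfi$ that belong to $\SS_\g$. No element of $\II\cap\SS_\g$ has density larger than $\rho_c$.
\end{corollary}

\begin{remark}
If $|\log r(n)|=O(\log n)$, then $\mathbf V\le c\,W\log(2+\a+\b)$. By (b), regularity can then be replaced by the moment condition $\nu((1+\eta_0)^\g\log(2+\eta_0))<\infty$. We do not know whether a non-regular model can have an invariant measure with $\EE(\nu)\ne0$.
\end{remark}

\subsection{Limit points}
Let $H$ denote Shannon entropy. For $\nu\in\SS_1$, the specific entropy and the specific relative entropy are
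\[
\mathsf s(\nu)=\lim_\Lambda\frac{H(\nu_\Lambda)}{|\Lambda|}=\inf_\Lambda\frac{H(\nu_\Lambda)}{|\Lambda|}<\infty,
\qquad
\mathsf h(\nu|\bar\mu)=\nu(U(\eta_0))-\mathsf s(\nu)\in[0,\infty].
\]
Here and below, limits in $\Lambda$ are taken along growing cubes.

\begin{proposition}\label{prop:limit}
Assume \eqref{B} and \eqref{almost}. Let $(\nu_t)$ be an evolution with $\nu_0(U(\eta_0))<\infty$, which is automatic if $r$ is bounded. Then $\mathsf h(\nu_t|\bar\mu)$ is nonincreasing, and every weak limit point of $\nu_t$ as $t\to\infty$ lies in $\MM$.
\end{proposition}

\section{Proofs for Section \ref{s:inv}}\label{s:proofs3}

\subsection{Preliminaries}
We first recall the argument of \cite{FGS} for the equivalence of (i) and (ii), in a short form valid for every $\g$. The function $\A$ is $\mu\otimes\mu$-integrable with mean zero. Write $\A(\a,\b)=\A_1(\a)+\A_2(\b)+\A_{12}(\a,\b)$, each term being $\mu$-centred in each of its variables. If $f$ is bounded and depends on the sites of a finite set $\Lambda$, a change of variables gives $\bar\mu(\LL_{x,y}f)=\bar\mu(f\A(\eta_x,\eta_y))$. Hence
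\[
\bar\mu(\LL f)=\bar\mu\Bigl(f\Bigl[\sum_{x\in\Lambda}(\A_1+\A_2)(\eta_x)+\sum_{x,y\in\Lambda}p(x,y)\A_{12}(\eta_x,\eta_y)\Bigr]\Bigr).
\]
This vanishes for all $f$ and $\Lambda$ if and only if $\A_1+\A_2=0$ and $p(y)\A_{12}(\a,\b)+p(-y)\A_{12}(\b,\a)=0$ for all $y,\a,\b$. The last condition means that $\A_{12}$ is antisymmetric if $p$ is symmetric, and that $\A_{12}=0$ otherwise. So invariance is equivalent to \eqref{B}.

\medskip

From now on we assume \eqref{B}. Put $u(n)=\log r(n)=U(n)-U(n-1)$, so that
\begin{equation}\label{di}
\Delta^kU(\a,\b)=\sum_{i=1}^k d_i,\qquad d_i=u(\b+i)-u(\a-k+i).
\end{equation}

\begin{lemma}\label{lem:bounds}
{\rm(a)} $\A^{\rm out}\le CW$, $\A^{\rm in}\le2CW$, and $\la\A\ra_\nu=0$ for all $\nu\in\SS_\g$.

\noindent{\rm(b)} $\sum_k g^k(\Delta^kU)^+\le3CW$.

\noindent{\rm(c)} If the model is regular, $\mathbf V\le cW$ for some constant $c$.
\end{lemma}

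\begin{proof}
(a) The first bound follows from \eqref{growth}. In both cases of \eqref{B} the function $\A$ is antisymmetric, so
\[
\A^{\rm in}(\a,\b)+\A^{\rm in}(\b,\a)=\A^{\rm out}(\a,\b)+\A^{\rm out}(\b,\a)\le2CW(\a,\b).
\]
If $p$ is symmetric, $\la\cdot\ra_\nu$ is unchanged by exchanging the two variables, whence $\la\A\ra_\nu=0$. Otherwise $\psi(\eta_0)=\psi(0)+\A(0,\eta_0)$ is $\nu$-integrable, and translation invariance gives the same conclusion.

(b) The number $g^k_{\a,\b}e^{\Delta^kU(\a,\b)}$ is one of the terms of $\A^{\rm in}(\a-k,\b+k)$, so it is at most $2CW(\a,\b)$. Since $z^+\le k+e^{z-k}$, we get $g^k(\Delta^kU)^+\le kg^k+2CWe^{-k}$. Now sum over $k\ge1$.

(c) For single-jump models this is (b). Under \eqref{almost} there is $c_0\ge0$ with $u(m)\le u(n)+c_0$ for $m\le n$. If $\b\ge\a-k$, all the $d_i$ are at least $-c_0$. Otherwise they are all at most $c_0$. In both cases $\sum_i d_i^+\le(\Delta^kU)^++c_0k$, and we conclude by (b) and \eqref{growth}.
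\end{proof}

For a finite set $\Lambda$, distinct sites $x,y\in\Lambda$ and a probability $m$ on $\N^\Lambda$, define
\[
D^\Lambda_{x,y}(m)=\sum_{\xi\in\N^\Lambda}\sum_{k\le\xi_x} g^k_{\xi_x,\xi_y}
\Bigl(\sqrt{m(\xi)}-\sqrt{e^{\Delta^kU(\xi_x,\xi_y)}\,m(S^k_{x,y}\xi)}\Bigr)^2 .
\]
In terms of $f=m/\mu^{\otimes\Lambda}$, the square equals $\mu^{\otimes\Lambda}(\xi)\bigl(f(\xi)^{1/2}-f(S^k_{x,y}\xi)^{1/2}\bigr)^2$. By the Cauchy--Schwarz inequality, $D^\Lambda_{x,y}(\nu_\Lambda)$ is nondecreasing in $\Lambda$. For $\nu\in\SS_0$ put
\[
D_y(\nu)=\sup_\Lambda D^\Lambda_{0,y}(\nu_\Lambda),\qquad D(\nu)=\sum_y p(y)D_y(\nu).
\]
We have $D(\nu)\le\la\A^{\rm out}+\A^{\rm in}\ra_\nu$, which is finite on $\SS_\g$.

\begin{lemma}\label{lem:D}
The functional $D$ is weakly lower semicontinuous on $\SS_0$. If $D(\nu)=0$, then $\nu\in\MM$.
\end{lemma}

\begin{proof}
Semicontinuity holds because $D$ is built from nonnegative continuous functions of $\nu$ by sums and suprema.

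Let $D(\nu)=0$ and $p(y)>0$. By irreducibility, for $\Lambda\ni x,x+y$, the density $\nu_\Lambda/\mu^{\otimes\Lambda}$ is unchanged by any redistribution of the mass of $x$ and $x+y$. In particular $\nu$ is invariant under the transposition of these two sites. Such transpositions generate all finite permutations of $\Zd$. By de Finetti's theorem, the $\eta_x$ are conditionally i.i.d.\ with a random law $\varpi$. Being a limit of empirical distributions, $\varpi$ is a function of the coordinates outside $\{0,y\}$.

For any event $E$ depending on those coordinates, $\nu(\eta_0=\a,\eta_y=\b,E)/(\mu(\a)\mu(\b))$ depends on $(\a,\b)$ only through $\a+\b$. Hence $w=\varpi/\mu$ satisfies $w(\a)w(\b)=w(0)w(\a+\b)$ almost surely. If $w(0)=0$, taking $\a=\b$ gives $w=0$, which is impossible. So $w(n)=w(0)\vfi^n$ with $\vfi=w(1)/w(0)$, that is, $\varpi=\mu_\vfi$.
\end{proof}

\subsection{Entropy balance}

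\begin{proposition}\label{prop:balance}
{\rm(a)} If $\nu\in\II\cap\SS_\g$, then $\frac12D(\nu)+\EE(\nu)\le0$.

\noindent{\rm(b)} For any evolution and $s<t$,
\[
\int_s^t\Bigl(\tfrac12D(\nu_v)+\EE(\nu_v)\Bigr)dv\le\mathsf s(\nu_t)-\mathsf s(\nu_s).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: one pair of sites.}
Let $m$ be a positive probability on $\N^\Lambda$ with finite moments of order $\g$, such that $\log m$ is Lipschitz. For $M\ge1$ set
\[
\theta^k=\max(\Delta^kU,-M-k),\qquad \chi_M=\sum_k g^k\theta^k-\A-2Ce^{-M}W .
\]
By Lemma \ref{lem:bounds}, $|\chi_M|\le c_MW$. We claim that
\begin{equation}\label{pair}
m\bigl(\LL_{x,y}(-\log m)\bigr)\ge\tfrac12D^\Lambda_{x,y}(m)+m\bigl(\chi_M(\xi_x,\xi_y)\bigr).
\end{equation}
Fix $\xi$ and $1\le k\le\xi_x$. Put $a=m(\xi)$, $b=m(S^k_{x,y}\xi)$, $b_1=be^{\Delta^kU}$ and $b_2=be^{\theta^k}$. Then
\[
(\sqrt{b_2}-\sqrt{b_1})^2\le b_2-b_1\le be^{-M-k}.
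\]
Using $\log z\le z-1$ with $z=\sqrt{b_2/a}$, we obtain
\begin{align*}
a\log\frac ab=a\theta^k+a\log\frac a{b_2}
&\ge a\theta^k+(\sqrt a-\sqrt{b_2})^2+a-b_2\\
&\ge a\theta^k+\tfrac12(\sqrt a-\sqrt{b_1})^2+a-b_1-2be^{-M-k}.
\end{align*}
Multiply by $g^k_{\xi_x,\xi_y}$ and sum over $\xi$ and $k$. The terms $a-b_1$ contribute $-m(\A)$. The last terms contribute at least $-2Ce^{-M}m(W)$, because $g^k\le CW$ and the jump preserves $W$. This proves \eqref{pair}.

\medskip\noindent
\textbf{Step 2: adding noise.}
For $0<\delta<1$, define Markov kernels on $\N$ by
\[
q(\a,\b)=\frac{2^{-|\a-\b|}}{3-2^{-\a}},\qquad K_\delta=(1-\delta)\,\mathrm{Id}+\delta q .
\]
For $\nu\in\SS_\g$, let $\nu^\delta\in\SS_\g$ be obtained by applying $K_\delta$ independently at all sites. Fix a cube $\Lambda$, and put $K=K_\delta^{\otimes\Lambda}$, $m=\nu^\delta_\Lambda=\nu_\Lambda K$ and $F=-\log m$. Since
\[
\tfrac\delta3\,2^{-|\a-\b|}\le K_\delta(\a,\b)\le2^{-|\a-\b|},
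\]
the function $F$ is $\ell$-Lipschitz with $\ell=\log(6/\delta)$, whatever $\nu$ and $\Lambda$ are.

We have $\sum_\b q(\a,\b)|\a-\b|\le2$. So applying $q$ in one coordinate multiplies the Lipschitz constant in that coordinate by at most $5$, and does not increase it in the others. In particular $KF$ is $5\ell$-Lipschitz.

For $x,y\in\Lambda$ write $K=K'K''$, where $K'$ acts on $x,y$ and $K''$ on the other sites. Then $K''$ commutes with $\LL_{x,y}$. Moreover $K'=(1-\epsilon)\mathrm{Id}+\epsilon P$, where $\epsilon\le2\delta$ and $P$ is a convex combination of $q\otimes\mathrm{Id}$, $\mathrm{Id}\otimes q$ and $q\otimes q$. Jensen's inequality gives $PW\le5W$. As $K''F$ is $\ell$-Lipschitz in the coordinates $x$ and $y$, \eqref{Lbound} yields
\begin{equation}\label{commutator}
|\LL_{x,y}KF-K\LL_{x,y}F|=\epsilon\,|(\LL_{x,y}P-P\LL_{x,y})K''F|\le40\,C\delta\ell\,W(\eta_x,\eta_y).
\end{equation}

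\medskip\noindent
\textbf{Step 3: infinite volume.}
Put $\sigma_{\Lambda,\delta}(\nu)=|\Lambda|^{-1}\nu(\LL KF)$. Let $b_\Lambda$ be $|\Lambda|^{-1}$ times the sum of $p(x,y)$ over the pairs with exactly one site in $\Lambda$. Then $b_\Lambda\le2$, and $b_\Lambda\to0$ by dominated convergence. Apply \eqref{Lbound} to these pairs, and \eqref{commutator} followed by \eqref{pair} to the pairs inside $\Lambda$:
\begin{equation}\label{sigma}
\sigma_{\Lambda,\delta}(\nu)\ge\frac1{|\Lambda|}\sum_{x,y\in\Lambda}p(x,y)
\Bigl[\tfrac12D^\Lambda_{x,y}(\nu^\delta_\Lambda)+\nu^\delta\bigl(\chi_M(\eta_x,\eta_y)\bigr)\Bigr]-c\,\ell\,(\delta+b_\Lambda).
\end{equation}
Here $c$ depends only on $C$ and on a bound for $\nu((1+\eta_0)^\g)$.

If $B\ni0,y$ is finite and $x+B\subset\Lambda$, then $D^\Lambda_{x,x+y}(\nu^\delta_\Lambda)\ge D^B_{0,y}(\nu^\delta_B)$. Letting $\Lambda$ and then $B$ grow, we find
\begin{equation}\label{sigma2}
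\liminf_\Lambda\sigma_{\Lambda,\delta}(\nu)\ge\tfrac12D(\nu^\delta)+\la\chi_M\ra_{\nu^\delta}-c\,\delta\log(6/\delta).
\end{equation}
As $\delta\to0$, $\nu^\delta\to\nu$ weakly and $\la\chi_M\ra_{\nu^\delta}=\la K'\chi_M\ra_\nu\to\la\chi_M\ra_\nu$. Also $\la\chi_M\ra_\nu\ge\EE(\nu)-ce^{-M}$, because $\theta^k\ge\Delta^kU$ and $\la\A\ra_\nu=0$. Using Lemma \ref{lem:D} and finally letting $M\to\infty$, we obtain
\begin{equation}\label{sigma3}
\liminf_{\delta\to0}\ \liminf_\Lambda\ \sigma_{\Lambda,\delta}(\nu)\ge\tfrac12D(\nu)+\EE(\nu).
\end{equation}
If $\nu$ is invariant, then $\sigma_{\Lambda,\delta}(\nu)=0$, since $KF$ is a Lipschitz cylinder function. This proves (a).

\medskip\noindent
\textbf{Step 4: evolutions.}
Let $m_v$ and $F_v$ be associated with $\nu_v$ as in Step 2. For $v'<v''$, Gibbs' inequality $H(m_{v'})\le m_{v'}(F_{v''})$ and \eqref{forward} give
\[
H(m_{v''})-H(m_{v'})\ge(\nu_{v''}-\nu_{v'})(KF_{v''})=\int_{v'}^{v''}\nu_v(\LL KF_{v''})\,dv .
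\]
The functions $F_v$ are all $\ell$-Lipschitz, and are pointwise continuous in $v$. Sum over a partition of $[s,t]$ and let its mesh tend to zero. By dominated convergence,
\[
|\Lambda|^{-1}\bigl(H(m_t)-H(m_s)\bigr)\ge\int_s^t\sigma_{\Lambda,\delta}(\nu_v)\,dv .
\]
Let $\Lambda$ grow and then $\delta\to0$. On the right, \eqref{sigma} and \eqref{sigma2} provide lower bounds that are uniform in $v\in[s,t]$, so Fatou's lemma and \eqref{sigma3} apply.

On the left it suffices to show that $\mathsf s(\nu^\delta)\to\mathsf s(\nu)$ for $\nu\in\SS_1$. If $\xi$ is the noisy copy of $\eta$, subadditivity gives $|H(\xi_\Lambda)-H(\eta_\Lambda)|\le|\Lambda|H(\xi_0-\eta_0)$. The mean of $|\xi_0-\eta_0|$ is at most $2\delta$. Gibbs' inequality with the law $\frac{1-\delta}{1+\delta}\delta^{|i|}$ on $\mathbb Z$ then gives
\[
H(\xi_0-\eta_0)\le\log\frac{1+\delta}{1-\delta}+2\delta\log\frac1\delta\longrightarrow0 .\qedhere
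\]
\end{proof}

\subsection{Conclusion of the proofs}
Let $U_n(\a)=U(0)+\sum_{i=1}^\a\tau_n(u(i))$, where $\tau_n$ is the projection onto $[-n,n]$, and let $\mathbf e_n=\sum_k g^k\Delta^kU_n$. Each $U_n$ is Lipschitz. Since $\tau_n(z)-\tau_n(z')\le(z-z')^+$, formula \eqref{di} shows that
\begin{equation}\label{en}
\mathbf e_n\le\mathbf V\qquad\text{and}\qquad\mathbf e_n\to\mathbf e\ \text{ pointwise}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
We have seen that (i) and (ii) are equivalent. Assume that they hold.

Let $\nu\in\II\cap\SS_\g$. If $\EE(\nu)\ge0$, Proposition \ref{prop:balance}(a) gives $D(\nu)=\EE(\nu)=0$, and $\nu\in\MM$ by Lemma \ref{lem:D}. By \eqref{onesite}, $\la\mathbf e_n\ra_\nu=0$ for all $n$. So if $\la\mathbf V\ra_\nu<\infty$, then \eqref{en} and Fatou's lemma give $\EE(\nu)\ge0$.

Conversely, let $\nu\in\MM\cap\SS_\g$. Almost all its components $\bar\mu_\vfi$ lie in $\SS_\g$. They are invariant, because \eqref{B} holds for $\mu_\vfi$ if $\vfi>0$, and the case $\vfi=0$ is trivial. By Fubini's theorem, $\nu\in\II$. On each set $\{\a+\b=n\}$, the law of $(\eta_0,\eta_y)$ is proportional to $\mu(\a)\mu(\b)$, and
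\[
\sum_{\a+\b=n}\mu(\a)\mu(\b)\,\mathbf e(\a,\b)=\sum_{\a+\b=n}\mu(\a)\mu(\b)\A(\a,\b)\bigl(U(\a)+U(\b)\bigr)=0
\]
by antisymmetry. As $\la\mathbf e^+\ra_\nu<\infty$, we may sum over $n$ to get $\EE(\nu)=0$. This proves (b).

For a regular model, $\la\mathbf V\ra_\nu<\infty$ on $\SS_\g$ by Lemma \ref{lem:bounds}(c), so (iii) follows. Finally (iii) implies (ii), since $\bar\mu\in\MM\cap\SS_\g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
By \eqref{onesite}, $(\nu_t-\nu_s)(U_n(\eta_0))=\int_s^t\la\mathbf e_n\ra_{\nu_v}dv$. Under \eqref{almost}, $u$ is bounded below, so $U_n\uparrow U$ for large $n$. Monotone convergence, \eqref{en} and Fatou's lemma give
\[
0\le\nu_t(U(\eta_0))\le\nu_s(U(\eta_0))+\int_s^t\EE(\nu_v)\,dv<\infty,
\]
first for $s=0$ and then for all $s\le t$. Together with Proposition \ref{prop:balance}(b), this yields
\begin{equation}\label{dissip}
\mathsf h(\nu_t|\bar\mu)+\frac12\int_s^tD(\nu_v)\,dv\le\mathsf h(\nu_s|\bar\mu),
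\qquad\text{so that}\qquad\int_0^\infty D(\nu_v)\,dv<\infty .
\end{equation}
Suppose $t_n\to\infty$ and $\nu_{t_n}\to\nu$. Put $\epsilon_n=(n^{-1}+\int_{t_n}^\infty D(\nu_v)dv)^{1/2}$. There is $s_n\in[t_n,t_n+\epsilon_n]$ with $D(\nu_{s_n})\le\epsilon_n$. For a bounded cylinder function $f$, the map $t\mapsto\nu_t(f)$ is Lipschitz by \eqref{Lbound}. Hence $\nu_{s_n}\to\nu$, and $\nu\in\MM$ by Lemma \ref{lem:D}.
\end{proof}

\section{Condensation and convergence}\label{s:cond}

\subsection{Known results}
When $\rho>\rho_c$, the canonical measures of density $\rho$ on large tori converge locally to $\bar\mu_{\vfi_c}$ \cite{GSS,CG}. There time tends to infinity before the volume does. In infinite volume, convergence to the maximal invariant measure was proved in \cite{AFGL} for attractive zero range processes in which condensation is caused by disorder.

For homogeneous condensing zero range processes, the hydrodynamic limit is proved in \cite{St} for smooth subcritical profiles. For general profiles, \cite{LS} obtains a measure-valued equation and a one-sided two-blocks estimate. The difficulty is that mass might sit on rare, very large sites while the fluid around them is subcritical. Proposition \ref{prop:limit} leaves this possibility open, and also allows a nontrivial mixture as a limit. We now exclude both.

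\subsection{Identification of the limit}
We assume that
\begin{equation}\label{conv-assum}
\lim_{n\to\infty}r(n)=\vfi_c<\infty,\qquad\inf_{\a\ge1,\ \b\ge0}g^1_{\a,\b}>0 .
\end{equation}
The first condition is customary in the study of condensation \cite{CG}.

\begin{theorem}\label{th:conv}
Let $p$ be symmetric, and assume \eqref{growth} with $\g=1$, \eqref{B} and \eqref{conv-assum}. Suppose that one of the following holds:
\begin{itemize}
\item[(Z)] the rates $g^k_{\a,\b}$ do not depend on $\b$;
\item[(F)] the rates are bounded, and vanish for $k$ larger than some $k_0$.
\end{itemize}
Let $(\nu_t)$ be an evolution such that $\nu_0$ is ergodic under translations, has density $\rho>0$, and satisfies $\nu_0(\eta_0^2)<\infty$. Define $\vfi_*$ by $R(\vfi_*)=\min(\rho,\rho_c)$. Then, as $t\to\infty$,
\[
\mathsf h(\nu_t|\bar\mu_{\vfi_*})\downarrow0\qquad\text{and}\qquad\nu_t\to\bar\mu_{\vfi_*}\ \text{ weakly}.
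\]
\end{theorem}

Since the density is conserved, the mass that escapes to large sites is exactly the excess mass:
\[
\lim_{M\to\infty}\ \lim_{t\to\infty}\ \nu_t\bigl(\eta_0\,\mathbf 1_{\{\eta_0>M\}}\bigr)=(\rho-\rho_c)^+ .
\]
The theorem holds in every dimension and without any moment assumption on $p$. For asymmetric $p$ we prove only Proposition \ref{prop:limit}.

\section{Proofs for Section \ref{s:cond}}\label{s:proofs5}

We bound one observable by the geometric mean of the dissipation $D$ and a squared $H^{-1}$ norm of the configuration. The latter grows at most linearly in time, while $D(\nu_t)=o(1/t)$ along a sequence. Norms of this type are standard in hydrodynamics \cite{KL}, and the bound is modelled on the HWI inequality of \cite{OV}.

The hypotheses of Theorem \ref{th:conv} are in force. By \eqref{conv-assum}, $u$ is bounded, so Proposition \ref{prop:limit} and \eqref{dissip} apply. Constants $c$ depend only on the rates, $\mu$ and $\rho$.

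\subsection{A static inequality}
Let $\nu\in\SS_1$ have density $\rho$ and a finite second moment. Define finite measures $\nu^{[x]}$ by
\[
\nu^{[x]}(\phi)=\nu\bigl(r(\eta_x)\,\phi(\eta-1_x)\bigr).
\]

\begin{lemma}\label{lem:hell}
For $y\ne0$ and $\phi\in L^2(\nu^{[0]}+\nu^{[y]})$,
\[
|\nu^{[0]}(\phi)-\nu^{[y]}(\phi)|^2\le c\,D_y(\nu)\,(\nu^{[0]}+\nu^{[y]})(\phi^2).
\]
\end{lemma}

\begin{proof}
Let $\Lambda\ni0,y$ and $f=\nu_\Lambda/\mu^{\otimes\Lambda}$. For $x\in\Lambda$ we have $\nu^{[x]}_\Lambda(\zeta)=\mu^{\otimes\Lambda}(\zeta)f(\zeta+1_x)$. Substituting $\xi=\zeta+1_0$ and using $r(\a)\le cg^1_{\a,\b}$, we get
\[
\sum_\zeta\Bigl(\sqrt{\nu^{[0]}_\Lambda(\zeta)}-\sqrt{\nu^{[y]}_\Lambda(\zeta)}\Bigr)^2
=\sum_{\xi:\,\xi_0\ge1}r(\xi_0)\mu^{\otimes\Lambda}(\xi)\Bigl(\sqrt{f(\xi)}-\sqrt{f(S^1_{0,y}\xi)}\Bigr)^2\le cD_y(\nu).
\]
The Cauchy--Schwarz inequality gives the claim for bounded cylinder functions, and these are dense in $L^2$.
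\end{proof}

For $\lambda>0$, let $G=\sum_{n\ge0}(1+\lambda)^{-n-1}p^{*n}$ and $a_y=G(0)-G(y)$. Then $G\ge0$ is even, $\sum_zG(z)=1/\lambda$, and $(1+\lambda)G-p*G=\mathbf 1_{\{0\}}$. Its Fourier transform $(\lambda+1-\hat p)^{-1}$ is positive. Hence
\begin{equation}\label{ay}
0\le a_y\le G(0),\qquad\sum_yp(y)a_y=1-\lambda G(0)\le1 .
\end{equation}
Define
\[
\Phi_x=\sum_zG(z-x)(\eta_z-\rho),\qquad\Psi_y=\Phi_y-\Phi_0,\qquad
Q=\nu\bigl((\eta_0-\rho)\Phi_0\bigr),\qquad Y_\lambda(\nu)=Q+G(0).
\]
Adding a particle at $0$ decreases $\Psi_y$ by $a_y$, and adding one at $y$ increases it by $a_y$. The equation for $G$ gives the first identity below. Multiplying it by $\Phi_0$ and integrating gives the second:
\begin{equation}\label{resolvent}
\sum_yp(y)\Psi_y=\lambda\Phi_0-(\eta_0-\rho),\qquad
Q=\lambda\,\nu(\Phi_0^2)+\frac12\sum_yp(y)\,\nu(\Psi_y^2).
\end{equation}
Since $r$ is bounded, $(\nu^{[0]}+\nu^{[y]})(\Psi_y^2)\le c(\nu(\Psi_y^2)+a_y^2)$. By \eqref{ay} and \eqref{resolvent}, the $p$-average of this quantity is at most $cY_\lambda(\nu)$. So Lemma \ref{lem:hell} gives, for every bounded function $\kappa$ on $\N^2$,
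\begin{equation}\label{CS}
\sum_yp(y)\,\bigl|(\nu^{[0]}-\nu^{[y]})\bigl(\kappa(\eta_0,\eta_y)\Psi_y\bigr)\bigr|\le c\,\|\kappa\|_\infty\sqrt{D(\nu)Y_\lambda(\nu)} .
\end{equation}

\begin{lemma}\label{lem:virial}
For all $\lambda>0$,
\[
\bigl|\nu\bigl(r(\eta_0)(\eta_0-1-\rho)\bigr)\bigr|\le c\sqrt{(\lambda+D(\nu))\,Y_\lambda(\nu)} .
\]
\end{lemma}

\begin{proof}
The left side is $|\nu^{[0]}(\eta_0-\rho)|$. Translation invariance gives $\nu^{[y]}(\Psi_y)=-\nu^{[0]}(\Psi_{-y})$. By symmetry of $p$ and \eqref{resolvent},
\[
\sum_yp(y)(\nu^{[0]}-\nu^{[y]})(\Psi_y)=2\lambda\,\nu^{[0]}(\Phi_0)-2\nu^{[0]}(\eta_0-\rho).
\]
Apply \eqref{CS} with $\kappa=1$. It remains to note that, by \eqref{resolvent} and $\lambda G(0)\le1$,
\[
\lambda|\nu^{[0]}(\Phi_0)|\le c\lambda\bigl(\nu(\Phi_0^2)^{1/2}+G(0)\bigr)\le c\sqrt{\lambda Y_\lambda(\nu)} .\qedhere
\]
\end{proof}

\subsection{Growth of the $H^{-1}$ norm}
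In case (F), the next lemma takes the place of a gradient or reversibility assumption.

\begin{lemma}\label{lem:current}
In case {\rm(F)} there is a bounded function $\kappa$ on $\N^2$ such that
\[
J(\a,\b):=j(\a,\b)-j(\b,\a)=r(\a)\kappa(\a-1,\b)-r(\b)\kappa(\a,\b-1),
\]
where terms containing $r(0)$ are zero.
\end{lemma}

\begin{proof}
Fix $n$. Consider the chain on $\{0,\dots,n\}$ that moves from $i$ to $i-k$ at rate $g^k_{i,n-i}$, and to $i+k$ at rate $g^k_{n-i,i}$. Its drift at $i$ is $-J(i,n-i)$. Antisymmetry of $\A$ says that $w(i)=\mu(i)\mu(n-i)$ is a stationary measure for it.

Put $T(l)=\sum_{i>l}w(i)J(i,n-i)$, so that $T(-1)=T(n)=0$. For $0\le l<n$, apply the generator of the chain to $i\mapsto(i-l)^+$. The result is $-J(i,n-i)\mathbf 1_{\{i>l\}}$, up to an error that is bounded by $c$ and vanishes for $|i-l|>k_0$. By stationarity and boundedness of $u$,
\[
|T(l)|\le c\sum_{|i-l|\le k_0}w(i)\le c\,\mu(l)\mu(n-1-l).
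\]
Set $\kappa(l,n-1-l)=T(l)/(\mu(l)\mu(n-1-l))$, and divide the identity $w(\a)J(\a,n-\a)=T(\a-1)-T(\a)$ by $w(\a)$.
\end{proof}

\begin{lemma}\label{lem:growth}
The second moment $\nu_t(\eta_0^2)$ is locally bounded in $t$, and for all $\lambda,t>0$,
\[
Y_\lambda(\nu_t)\le\bigl(Y_\lambda(\nu_0)+ct\bigr)\exp\Bigl(c\lambda t+c\int_0^\infty D(\nu_v)\,dv\Bigr).
\]
\end{lemma}

\begin{proof}
Let $V_M(n)=2\int_0^n(z\wedge M)\,dz\ge n(n\wedge M)$. Since $j(\a,\b)\le2C(\a+\b)$,
\[
\sum_kg^k\Delta^kV_M\le2j(\a,\b)\,\bigl((\a+\b)\wedge M\bigr)\le16C\bigl(V_M(\a)+V_M(\b)\bigr).
\]
By \eqref{onesite}, Gronwall's lemma and $M\to\infty$,
\begin{equation}\label{second}
\nu_t(\eta_0^2)\le e^{32Ct}\nu_0(\eta_0^2).
\end{equation}

A jump of $k$ particles from $x$ changes $(\eta_0\wedge M)(\eta_z\wedge M)$ by at most $k(\eta_0+\eta_z+\eta_x)$. So \eqref{forward} extends to $f=\eta_0\eta_z$ by dominated convergence, with a bound on $\nu_s(|\LL f|)$ that is uniform in $z$. Multiply by $G(z)$, sum over $z$, and translate the departure site to the origin. We find that $Q$, computed under $\nu_t$, is absolutely continuous in $t$, with
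\begin{equation}\label{Qprime}
Q'=2\sum_yp(y)\,\nu_t\Bigl(j(\eta_0,\eta_y)\Psi_y+a_y\sum_kk^2g^k_{\eta_0,\eta_y}\Bigr).
\end{equation}

In case (Z), $j=j(\eta_0)\le2C\eta_0$ and $\sum_kk^2g^k\le\eta_0\,j(\eta_0)$. Also $\rho+\lambda\Phi_0=\lambda\sum_zG(z)\eta_z\ge0$. By \eqref{ay} and \eqref{resolvent},
\[
Q'\le2\nu_t\bigl(j(\eta_0)(\lambda\Phi_0-\eta_0+\rho)\bigr)+2\nu_t\bigl(\eta_0\,j(\eta_0)\bigr)
\le4C\,\nu_t\bigl(\eta_0(\rho+\lambda\Phi_0)\bigr)=4C(\rho^2+\lambda Q).
\]

In case (F), the second part of \eqref{Qprime} is at most $c$ by \eqref{ay}. By symmetry of $p$, the first part equals $\sum_yp(y)\nu_t(J(\eta_0,\eta_y)\Psi_y)$. With $\kappa=\kappa(\eta_0,\eta_y)$ from Lemma \ref{lem:current},
\[
\nu_t(J\Psi_y)=\nu_t^{[0]}\bigl(\kappa\,(\Psi_y-a_y)\bigr)-\nu_t^{[y]}\bigl(\kappa\,(\Psi_y+a_y)\bigr).
\]
So \eqref{ay} and \eqref{CS} give $Q'\le c+c\sqrt{D(\nu_t)Y_\lambda(\nu_t)}$.

In both cases $\frac d{dt}Y_\lambda(\nu_t)\le c+c(\lambda+D(\nu_t))Y_\lambda(\nu_t)$, and Gronwall's lemma concludes.
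\end{proof}

\begin{remark}\label{rk:exist}
An evolution exists for every initial law allowed in Theorem \ref{th:conv}. Indeed, the rates $g^k_{\a,\b}\mathbf 1_{\{\a+\b\le N\}}$ are covered by the construction of \cite{FGS}. The resulting evolutions satisfy \eqref{Lbound} and \eqref{second} uniformly in $N$, since these bounds use only \eqref{growth}. By tightness and equicontinuity, a subsequence converges weakly at all times. Uniform integrability lets \eqref{forward} pass to the limit.
\end{remark}

\subsection{Proof of Theorem \ref{th:conv}}
Write $\mu_*=\mu_{\vfi_*}$. By the definition of $\vfi_*$,
\begin{equation}\label{either}
R(\vfi_*)=\rho\qquad\text{or}\qquad\vfi_*=\vfi_c .
\end{equation}

\noindent
\textbf{Step 1: a sequence of good times.}
Let $\Sigma$ be the spectral measure of $(\eta_x-\rho)$ under $\nu_0$, and $d\theta$ the Haar probability on the torus. The mean ergodic theorem gives $\Sigma(\{0\})=0$. Since the support of $p$ generates $\Zd$, we have $\hat p(\theta)<1$ for $\theta\ne0$. Hence
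\[
\lambda Y_\lambda(\nu_0)=\int\frac{\lambda}{\lambda+1-\hat p(\theta)}\,\bigl(\Sigma(d\theta)+d\theta\bigr)\longrightarrow0\qquad\text{as }\lambda\to0 .
\]
By \eqref{dissip} there are times $t_n\to\infty$ with $t_nD(\nu_{t_n})\to0$. Put $\lambda_n=D(\nu_{t_n})+t_n^{-2}$, so that $\lambda_nt_n\to0$. Lemma \ref{lem:growth} gives $\lambda_nY_{\lambda_n}(\nu_{t_n})\to0$. By Lemma \ref{lem:virial},
\begin{equation}\label{virial0}
\nu_{t_n}\bigl(r(\eta_0)(\eta_0-1-\rho)\bigr)\longrightarrow0 .
\end{equation}

\medskip\noindent
\textbf{Step 2: the limit along these times.}
The sequence $(\nu_{t_n})$ is tight. By Lemma \ref{lem:D}, any subsequential limit is a mixture $\int\bar\mu_\vfi\,\vartheta(d\vfi)$, and $\int R\,d\vartheta\le\rho$ by Fatou's lemma. Because the density is constant, the expectation of any function of $\eta_0$ that is $o(\eta_0)$ converges along the subsequence.

By \eqref{conv-assum}, $\phi(\a):=r(\a)(\a-1-\rho)-\vfi_c\a$ is such a function. From $r(\a)\mu_\vfi(\a)=\vfi\mu_\vfi(\a-1)$ we get $\mu_\vfi(\phi)=\vfi(R(\vfi)-\rho)-\vfi_cR(\vfi)$. So \eqref{virial0} becomes
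\begin{align*}
0=\vfi_c\rho+\int\mu_\vfi(\phi)\,\vartheta(d\vfi)&=\int(\vfi_c-\vfi)(\rho-R(\vfi))\,\vartheta(d\vfi)\\
&=\int(\vfi_*-\vfi)(\rho-R(\vfi))\,\vartheta(d\vfi)+(\vfi_c-\vfi_*)\Bigl(\rho-\int R\,d\vartheta\Bigr).
\end{align*}
The last term is nonnegative. Since $R$ is strictly increasing, $(\vfi_*-\vfi)(\rho-R(\vfi))>0$ for every admissible $\vfi\ne\vfi_*$. Hence $\vartheta=\delta_{\vfi_*}$, and $\nu_{t_n}\to\bar\mu_*$.

\medskip\noindent
\textbf{Step 3: the entropy along these times.}
Let $\prec$ be the lexicographic order, $\mathcal F=\sigma(\eta_z:z\prec0)$ and $P_n(\a)=\nu_{t_n}(\eta_0=\a\,|\,\mathcal F)$. By the chain rule, and because conditioning reduces entropy,
\begin{equation}\label{past}
\mathsf s(\nu_{t_n})\ge\sum_\a\nu_{t_n}\bigl(-P_n(\a)\log P_n(\a)\bigr).
\end{equation}
By Lemma \ref{lem:hell}, $\nu_{t_n}^{[0]}-\nu_{t_n}^{[y]}\to0$ in total variation when $p(y)>0$. Translation invariance and the triangle inequality extend this to all $y$.

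Evaluate these measures on $\{\eta_0=\a\}\cap E$ with $E\in\mathcal F$, and average over $y$ in a finite set $B\subset\{y\succ0\}$. By Step 2,
\[
\limsup_n\ \sup_{E\in\mathcal F}\bigl|r(\a+1)\nu_{t_n}(\eta_0=\a+1,E)-\vfi_*\nu_{t_n}(\eta_0=\a,E)\bigr|
\le\bar\mu_*\Bigl(\Bigl|\frac1{|B|}\sum_{y\in B}r(\eta_y)-\vfi_*\Bigr|\Bigr).
\]
The right side tends to $0$ as $|B|\to\infty$, since $\mu_*(r)=\vfi_*$. Thus $\|r(\a+1)P_n(\a+1)-\vfi_*P_n(\a)\|\to0$, where $\|\cdot\|$ is the norm of $L^1(\nu_{t_n})$.

Put $X_n=P_n(0)/\mu_*(0)$, whose mean tends to $1$. By induction, $\|P_n(\a)-\mu_*(\a)X_n\|\to0$ for each $\a$. Summing over $\a\le M$ gives $\limsup_n\|X_n-1\|\le2\mu_*(\a>M)$ for every $M$. Therefore $\|P_n(\a)-\mu_*(\a)\|\to0$. The function $-z\log z$ is nonnegative and uniformly continuous on $[0,1]$, so \eqref{past} yields
\begin{equation}\label{liminf}
\liminf_n\mathsf s(\nu_{t_n})\ge H(\mu_*).
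\end{equation}

\medskip\noindent
\textbf{Step 4: all times.}
The function $U_*=-\log\mu_*$ satisfies $U_*(\a)=\a\log(\vfi_c/\vfi_*)+o(\a)$. By Step 2 and \eqref{either},
\[
\nu_{t_n}(U_*(\eta_0))\longrightarrow H(\mu_*)+(\rho-R(\vfi_*))\log(\vfi_c/\vfi_*)=H(\mu_*).
\]
With \eqref{liminf}, this gives $\mathsf h(\nu_{t_n}|\bar\mu_*)\to0$. Now $U_*-U$ is affine and the density is conserved, so $\mathsf h(\nu_t|\bar\mu_*)-\mathsf h(\nu_t|\bar\mu)$ does not depend on $t$. By Proposition \ref{prop:limit}, $\mathsf h(\nu_t|\bar\mu_*)$ is nonincreasing, and hence tends to $0$.

Finally, for a cube $\Lambda$, the relative entropy of $(\nu_t)_\Lambda$ with respect to $\mu_*^{\otimes\Lambda}$ is
\[
|\Lambda|\,\nu_t(U_*(\eta_0))-H((\nu_t)_\Lambda)\le|\Lambda|\,\mathsf h(\nu_t|\bar\mu_*).
\]
Weak convergence follows from Pinsker's inequality. \qed

\section{Examples}\label{s:ex}

\begin{example}\label{ex1}
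\emph{The condensing zero range process} \cite{Ev}: single jumps with $g^1_{\a,\b}=(1+b/\a)\mathbf 1_{\{\a\ge1\}}$, $b>1$.

Condition \eqref{B} holds for every $p$ with $r(n)=1+b/n$, so $\vfi_c=1$, and we may take $\g=0$. By Theorem \ref{th:main}, every translation invariant and invariant probability measure is a mixture of the $\bar\mu_\vfi$, $0\le\vfi\le1$. No moment is assumed, which matters for $b\le2$ because $\bar\mu_1$ then has infinite density. For $b>2$, none of these measures has density above $\rho_c=1/(b-2)$. If $p$ is symmetric, Theorem \ref{th:conv} applies at all densities.
\end{example}

\begin{example}
\emph{Zero range dynamics with multiple jumps} \cite[Examples 3 and 4]{FGS}: $g^k_{\a,\b}=h(k)\mu(\a-k)/\mu(\a)$ with $h(1)>0$.

Here $\A(\a,\b)=\psi(\b)-\psi(\a)$ with $\psi(\a)=\sum_kg^k_{\a,0}$, so \eqref{B} holds. Take $\mu(n)/\mu(n+1)=1+b/n$ for $n\ge1$, with $b>1$, and $h\le c\mu$. Then $\mu(n)$ is of order $n^{-b}$, so $\psi$ is bounded and \eqref{growth} holds with $\g=1$. Moreover $r(n)\to1$ and $g^1_{\a,\b}=h(1)r(\a)$. Theorem \ref{th:main}(a) applies for every $p$, and case (Z) of Theorem \ref{th:conv} applies for symmetric $p$.

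For $h=\mu$, a whole pile jumps at a rate independent of its size. For $b\ge2$ this model is not attractive \cite[Section 7]{FGS}, so the classification in \cite{FGS} does not cover it.
\end{example}

\begin{example}
\emph{The symmetric target process} \cite{LG}: single jumps with $g^1_{\a,\b}=\mathbf 1_{\{\a\ge1\}}\,(\b+1)/(\b+1+b)$, $b>2$.

With $\mu$ as in Example \ref{ex1}, we have $\A(\a,\b)=g^1_{\b,\a}-g^1_{\a,\b}$, so \eqref{B} holds. The current $J(\a,\b)$ is not of the form $\psi(\a)-\psi(\b)$, since $J(1,0)=J(2,0)$ while $J(1,2)\ne0$. Theorem \ref{th:main}(a) with $\g=0$ and case (F) of Theorem \ref{th:conv} give the same conclusions as in Example \ref{ex1}.
\end{example}

\end{document}
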